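\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amssymb,amsthm,times}
\usepackage{hyperref}

\newcommand{\lin}{\operatorname{span}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\ws}{weak\mbox{$^*$}}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\wC}{\widetilde{C}}

\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}

\title{\bf An almost everywhere one-side James' compactness theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that the one-side James' theorem of Cascales, Orihuela and P\'erez survives the removal of a Haar null set of functionals. Our main result reads:
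{\it Let $A$ and $B$ be bounded, closed and convex subsets of an arbitrary Banach space $E$ with $d(A,B)>0$, not both weakly compact. Then the set of all $x^*\in E^*$ with
\[ \sup(x^*,B)<\inf(x^*,A) \]
that fail to attain their infimum on $A$ or their supremum on $B$ contains a translate of every norm compact subset of $E^*$.}

\noindent In each nonreflexive space, the relatively compact sets are the only bounded sets for which this holds. We also restrict the functionals to weakly open sets, and we prove a conjecture of Moors and White: $E$ is reflexive if some nonempty relatively weakly open subset of $S_{E^*}$ consists of norm-attaining functionals.
\end{abstract}

\section{Introduction}

By James' theorem \cite{jam}, a bounded closed convex subset of a Banach space $E$ is weakly compact as soon as all the elements of $E^*$ attain their supremum on it. Much work has gone into reducing the set of functionals that has to be tested. Answering a question of Delbaen, Cascales, Orihuela and P\'erez \cite[Theorem 2]{cop} proved a one-side version: {\it two bounded closed convex sets $A,B$ with $d(A,B)>0$ are weakly compact if each $x^*$ with $\sup(x^*,B)<\inf(x^*,A)$ attains its infimum on $A$ and its supremum on $B$, provided that $(B_{E^*},\omega^*)$ is convex block compact}. Moors \cite{moo} removed the assumption on $B_{E^*}$, and Orihuela \cite{ori} obtained a conic version in arbitrary Banach spaces. Later, Delbaen and Orihuela \cite{del-ori} and, independently, P\'erez-Aros and Thibault \cite{per-thi} showed that it is enough to test the separating functionals in a Mackey neighbourhood of one of them; see also \cite{far-moo}.

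These results leave two questions. The first one arises because all of them require attainment at \emph{every} point of an open set.

\begin{que}\label{que:ae}
Is it enough that almost every separating functional attains its extrema?
\end{que}

The second one arises because their neighbourhoods are defined by elements of $E$, and not of $E^{**}$. It is known that $E$ is reflexive when the norm-attaining functionals contain a nonempty relatively \ws-open subset of $S_{E^*}$ (see \cite{dgs,jim-mor}), and that this is false for norm open subsets. For interior points of the set of norm-attaining functionals under extra hypotheses, such as the absence of copies of $\ell^1$, see \cite{abr}. Moors and White \cite[Conjecture 3.30]{moo-whi} conjectured a positive answer to the following problem, which to our knowledge has remained open.

\begin{que}\label{que:weak}
Suppose that every element of a nonempty relatively weakly open subset of $S_{E^*}$ attains its norm. Must $E$ be reflexive?
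\end{que}

We answer both questions affirmatively. For nonempty bounded sets $A,B\subset E$ put
\[ L(A,B):=\{x^*\in E^*\colon \sup(x^*,B)<\inf(x^*,A)\}, \]
and let $N(A,B)$ be the set of those $x^*\in L(A,B)$ that do not attain their infimum on $A$ or do not attain their supremum on $B$. ``Almost every'' means outside a Haar null set. Our main result is the following.

\begin{thm}\label{thm:main}
Let $E$ be a Banach space and let $A,B\subset E$ be nonempty, bounded, closed and convex with $d(A,B)>0$. If $A$ and $B$ are not both weakly compact, then $N(A,B)$ contains a translate of every norm compact subset of $E^*$.

In particular, if almost every $x^*\in L(A,B)$ attains its infimum on $A$ and its supremum on $B$, then $A$ and $B$ are weakly compact.
\end{thm}

The class of compact sets cannot be enlarged in any nonreflexive space (Proposition \ref{pro:optimal}), and the analogous statement for Baire category is false (Section \ref{sec:final}). As far as we know, the almost everywhere statement is new even for the classical James' theorem. The closest result on the size of the set of non-attaining functionals that we are aware of is due to Fonf and Lindenstrauss \cite[Theorem 4.3]{fon-lin} (see also \cite{klmw}): if $E$ is not reflexive, the functionals that do not attain their norm are not contained in a proper operator range. Sets containing a translate of every compact set were linked to reflexivity, in a different way, by Matou\v{s}kov\'a and Stegall \cite{mat-ste}.

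Theorem \ref{thm:main} can be localized. Call a set $N\subset E^*$ \emph{negligible} if for every $r>0$ there is a norm compact set $K\subset rB_{E^*}$ with no translate contained in $N$. Haar null sets and proper linear subspaces are negligible. The \emph{Right topology} of $E^*$ (see \cite{pvwy}) is the topology of uniform convergence on the absolutely convex weakly compact subsets of $E^{**}$. It is finer than both the weak topology and the Mackey topology $\tau(E^*,E)$.

\begin{thm}\label{thm:constraints}
Let $A,B\subset E$ be nonempty, bounded, closed and convex with $d(A,B)>0$. Let $U\subset E^*$ be a Right open set that meets $L(A,B)$, and suppose that $N(A,B)\cap U$ is negligible. Then every sequence in $A\cup B$ has a weakly Cauchy subsequence. Moreover, $A$ and $B$ are weakly compact in each of the following cases:
\begin{enumerate}
\item[(a)] $U$ is $\tau(E^*,E)$-open;
\item[(b)] $E$ is weakly sequentially complete;
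\item[(c)] $A$ or $B$ has nonempty interior.
\end{enumerate}
\end{thm}

Case (a) with no exceptional functionals is the theorem of \cite{del-ori,per-thi} mentioned above. The hypothesis in (b) is optimal: in every space which is not weakly sequentially complete there is a counterexample with $U$ an open half-space. The argument for (c) also answers Question \ref{que:weak}, in a stronger form.

\begin{thm}\label{thm:sphere}
Let $U\subset E^*$ be a Right open set (for instance, a weakly open set) that meets $S_{E^*}$. If the set of all $x^*\neq0$ that satisfy $x^*/\|x^*\|\in U$ and do not attain their norm is negligible, then $E$ is reflexive.
\end{thm}

In Section \ref{sec:james} we carry out James' construction for a whole compact set of functionals at once. It follows that attainment almost everywhere on an open set implies attainment everywhere on it. In Section \ref{sec:levels} we use the Bishop-Phelps and Baire theorems to pass from an open piece of a level set of the support function to weak compactness. Section \ref{sec:proofs} contains the proofs of the three theorems above and some consequences. Section \ref{sec:final} collects examples that show their limits.

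\subsection{Notation and terminology}

Banach spaces are real. We refer to \cite{fab} for the standard theorems that we call by name, and to \cite{zal} for convex analysis. We regard $E\subset E^{**}$ and $E^*\subset E^{***}$. The annihilator $E^\perp\subset E^{***}$ of $E$ is identified with the dual of $E^{**}/E$. We write $\sup(f,X)$ and $\inf(f,X)$ for the supremum and infimum of $f$ on $X$, and $d(A,B):=\inf\{\|a-b\|\colon a\in A,\ b\in B\}$. Subsets of $E^*$ are called compact when they are norm compact.

Throughout, $C$ is a nonempty bounded closed convex subset of $E$, $M:=\sup\{\|c\|\colon c\in C\}$, and $\wC$ is the \ws-closure of $C$ in $E^{**}$. The function
\[ s_C(\Phi):=\sup(\Phi,\wC),\qquad \Phi\in E^{***}, \]
is sublinear and $M$-Lipschitz, and $s_C(x^*)=\sup(x^*,C)$ for $x^*\in E^*$. The subdifferential of $s_C|_{E^*}$ at $x^*$ is the nonempty set
\[ F_C(x^*):=\{z\in\wC\colon \langle z,x^*\rangle=s_C(x^*)\}. \]
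We denote by $N(C)$ the set of functionals that do not attain their supremum on $C$. Since $\wC\cap E=C$, we have $x^*\in N(C)$ if and only if $F_C(x^*)\cap E=\emptyset$.

For an absolutely convex weakly compact set $D\subset E^{**}$ we put $p_D(\Phi):=\sup(\Phi,D)$, $\Phi\in E^{***}$. These seminorms define the Mackey topology $\tau(E^{***},E^{**})$, whose restriction to $E^*$ is the Right topology. Those with $D\subset E$ define $\tau(E^*,E)$ on $E^*$.

A set $N\subset E^*$ is \emph{Haar null} \cite{chr,hsy} if there are a Borel set $N'\supset N$ and a Radon probability $\mu$ on $(E^*,\|\cdot\|)$ that vanishes on all translates of $N'$. There are compact sets of positive $\mu$-measure with arbitrarily small diameter, and no translate of such a set lies in $N$. Hence Haar null sets are negligible. Subsets of negligible sets are negligible too.

\section{James' construction for compact sets of functionals}\label{sec:james}

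We say that a sequence $(g_n)$ is \emph{subordinate} to $(f_n)$ if $g_n\in\co\{f_k\colon k\ge n\}$ for every $n$. This relation is transitive, and subsequences are subordinate. Suppose that $(f^j_n)_n$ is subordinate to $(f^{j-1}_n)_n$ for each $j\geq1$. Then the diagonal sequence $(f^n_n)_n$ is subordinate to $(f^0_n)_n$, and
\begin{equation}\label{eq:diag}
\co\{f^k_k\colon k\ge n\}\subset\co\{f^j_k\colon k\ge n\}\qquad\text{whenever } n\ge j.
\end{equation}

Part (i) of the next lemma is due to Pryce \cite{pry}, and we include its proof. Part (ii) replaces the minimization step in James' argument by a condition that is uniform on compact sets.

\begin{lem}\label{lem:stable}
Let $Z$ be a separable closed subspace of $E^*$ and let $(f_n)$ be a bounded sequence in $Z$. There is a sequence $(g_n)$ subordinate to $(f_n)$ such that the sets
\[ G_n:=\overline{\co\{g_k\colon k\ge n\}}^{\|\cdot\|},\qquad W:=\bigcap_{n=1}^\infty\overline{G_n}^{\,\omega^*}\neq\emptyset \]
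have the following properties:
\begin{enumerate}
\item[(i)] For each $y\in Z$, the number $\varphi(y):=s_C(y-w)$ does not depend on $w\in W$.
\item[(ii)] For each $\lambda>0$ and each nonempty compact set $H\subset Z$,
\[ \lim_n\ \sup\{|\varphi(y+\lambda g)-\varphi(y+\lambda g')|\colon y\in H,\ g,g'\in G_n\}=0. \]
\end{enumerate}
\end{lem}

\begin{proof}
Let $(y_j)$ list a countable dense subset of $Z$, each element being repeated infinitely often. Put $f^0_n:=f_n$. Given $(f_n^{j-1})_n$, define $l_j(c):=\liminf_n f^{j-1}_n(c)$ for $c\in C$, and choose $c_j\in C$ with
\[ y_j(c_j)-l_j(c_j)>\sup(y_j-l_j,C)-1/j. \]
Let $(f^j_n)_n$ be a subsequence of $(f^{j-1}_n)_n$ with $\lim_n f^j_n(c_j)=l_j(c_j)$. Set $h_n:=f^n_n$ and let $W_0$ be the intersection of the \ws-closures of the sets $\co\{h_k\colon k\ge n\}$. It is nonempty by \ws-compactness. If $w,w'\in W_0$, then \eqref{eq:diag} gives $w(c_j)=l_j(c_j)$ and $w'\ge l_j$ on $C$. Therefore
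\[ s_C(y_j-w)\ge y_j(c_j)-l_j(c_j)>s_C(y_j-w')-1/j. \]
By the choice of $(y_j)$, continuity and symmetry, $s_C(y-w)=s_C(y-w')$ for all $y\in Z$. This defines a convex $M$-Lipschitz function $\varphi$ on $Z$. Any sequence $(g_n)$ subordinate to $(h_n)$ has $\emptyset\ne W\subset W_0$, and so it satisfies (i).

Now let $(\psi_j)$ enumerate the convex functions $g\mapsto\varphi(y+\lambda g)$ on $Z$, where $(y,\lambda)$ runs over a countable dense subset of $Z\times(0,\infty)$. Put $h^0_n:=h_n$. Given $(h^{j-1}_n)_n$, the numbers
\[ a_{j,n}:=\inf\bigl(\psi_j,\co\{h_k^{j-1}\colon k\ge n\}\bigr) \]
increase with $n$ to a finite limit $a_j$. Choose $h^j_n\in\co\{h^{j-1}_k\colon k\ge n\}$ with $\psi_j(h^j_n)<a_j+1/n$. By convexity, $a_{j,n}\le\psi_j\le a_j+1/n$ on $\co\{h^j_k\colon k\ge n\}$. Let $g_n:=h^n_n$. By \eqref{eq:diag}, the oscillation of each $\psi_j$ on $G_n$ tends to $0$ as $n\to\infty$.

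The oscillation of $g\mapsto\varphi(y+\lambda g)$ on $G_n$ is a Lipschitz function of $(y,\lambda)$, with a constant independent of $n$. Hence it tends to $0$ for all $(y,\lambda)$, uniformly on compact sets. This is (ii).
\end{proof}

The proof of the next theorem follows the scheme of James \cite{jam} and Pryce \cite{pry}. What is new is that one perturbation serves all the elements of $K$.

\begin{thm}\label{thm:translate}
Let $z\in\wC$, let $t>0$ and let $K\subset E^*$ be a nonempty compact set such that
\[ s_C(h)-\langle z,h\rangle<t\,d(z,E)\qquad\text{for every }h\in K. \]
Then there is $v\in E^*$ with $\|v\|\le2t$ and $K+v\subset N(C)$.
\end{thm}

\begin{proof}
Replacing $K$ by $t^{-1}K$, we may suppose that $t=1$. By compactness there are $0<\theta<d(z,E)$ and $\delta>0$ with
\begin{equation}\label{eq:gap}
s_C(h)+\delta\le\langle z,h\rangle+\theta\qquad(h\in K).
\end{equation}
Let $(h_n)$ be dense in $K$, and take $\Gamma\in E^\perp$ with $\|\Gamma\|=1$ and $\langle\Gamma,z\rangle>\theta$. Using alternately Goldstine's theorem for $\Gamma$ and the fact that $z\in\wC$, choose $f_n\in B_{E^*}$ and $c_n\in C$ such that
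\begin{gather*}
\langle z,f_n\rangle>\theta,\qquad |f_n(c_k)|<1/n\quad\text{for }k<n,\\
|\langle c_n-z,y\rangle|<1/n\quad\text{for } y\in\{f_1,\dots,f_n,h_1,\dots,h_n\}.
\end{gather*}
Let $Z$ be the closed linear span of $K\cup\{f_n\colon n\in\N\}$. Then $c_k\to z$ pointwise on $Z$. Apply Lemma \ref{lem:stable} to obtain $(g_n)$, $G_n$, $W$ and $\varphi$. Since $\lim_nf_n(c_k)=0$, every $w\in W$ vanishes at every $c_k$. Thus, for $h\in K$, $g\in G_1$ and $w\in W$, \eqref{eq:gap} yields
\begin{equation}\label{eq:start}
s_C(h+g-w)\ge\lim_k\langle c_k,h+g\rangle\ge\langle z,h\rangle+\theta\ge s_C(h)+\delta.
\end{equation}

Put $u_0:=0$. By Lemma \ref{lem:stable}(ii) we can choose inductively $n_1<n_2<\cdots$ so that, with $u_j:=\sum_{i=1}^j2^{-i}g_{n_i}$,
\begin{equation}\label{eq:osc}
|\varphi(h+u_j+2^{-j}g)-\varphi(h+u_j+2^{-j}g')|\le\delta\,4^{-j-1}
\end{equation}
for all $j\ge0$, $h\in K$ and $g,g'\in G_{n_{j+1}}$. Let $u:=\lim_ju_j\in G_1$ and $r_j:=2^j(u-u_j)\in G_{n_{j+1}}$. Let $w$ be a \ws-cluster point of $(r_j)$, so that $w\in W$. Define
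\[ v:=u-w,\qquad v_j:=u_j-(1-2^{-j})w. \]
Then $\|v\|\le2$, $v_0=0$ and $v-v_j=2^{-j}(r_j-w)$.

Fix $h\in K$ and write $\Delta_j:=s_C(h+v)-s_C(h+v_j)$.

\smallskip
\noindent\textbf{Claim:} $2^j\Delta_j\ge\delta/2$ for every $j\ge0$.

\noindent The functional $h+v_{j+1}$ is the midpoint of $h+v_j$ and $h+u_j+2^{-j}g_{n_{j+1}}-w$. By \eqref{eq:osc}, the value of $s_C$ at the latter is at most
\[ \varphi(h+u_j+2^{-j}r_j)+\delta\,4^{-j-1}=s_C(h+v)+\delta\,4^{-j-1}. \]
Convexity gives $2\Delta_{j+1}\ge\Delta_j-\delta\,4^{-j-1}$, that is,
\[ 2^{j+1}\Delta_{j+1}\ge2^j\Delta_j-\delta\,2^{-j-2}. \]
As $\Delta_0\ge\delta$ by \eqref{eq:start}, the claim follows by summation.

\smallskip
If $h+v$ attained its supremum on $C$ at some point $c$, we would have
\[ (r_j-w)(c)=2^j\bigl[(h+v)(c)-(h+v_j)(c)\bigr]\ge2^j\Delta_j\ge\delta/2 \]
for every $j$. This is impossible, since $w$ is a \ws-cluster point of $(r_j)$. Hence $h+v\in N(C)$.
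\end{proof}

In the following corollary, the equivalence of (ii) and (iii) is the case of support functions of the generalised James' theorem of Moors and White \cite[Section 4]{moo-whi}. Condition (i) is the new one.

\begin{cor}\label{cor:dichotomy}
For a norm open set $O\subset E^*$ the following assertions are equivalent:
\begin{enumerate}
\item[(i)] $N(C)\cap O$ is negligible.
\item[(ii)] $N(C)\cap O$ is empty.
\item[(iii)] $F_C(x^*)\subset E$ for every $x^*\in O$.
\end{enumerate}
\end{cor}

\begin{proof}
The implications (iii) $\Rightarrow$ (ii) $\Rightarrow$ (i) are clear. Suppose that $x^*\in O$ and $z\in F_C(x^*)\setminus E$. Choose $t>0$ with $x^*+3tB_{E^*}\subset O$, and $0<r\le t$ with $2Mr<t\,d(z,E)$. Let $K\subset rB_{E^*}$ be nonempty and compact. Every $h\in x^*+K$ satisfies $s_C(h)-\langle z,h\rangle\le2Mr$. Theorem \ref{thm:translate} provides $v$ with $\|v\|\le 2t$ and $x^*+v+K\subset N(C)$, and this translate of $K$ lies in $O$. So (i) fails.
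\end{proof}

\section{Level sets and Bishop-Phelps' theorem}\label{sec:levels}

As in \cite{cop}, we use the density of support functionals to turn local information into global information. We need the Bishop-Phelps theorem in this form: the functionals that attain their supremum on a nonempty bounded closed convex subset of a Banach space are norm dense in the dual.

We also need the multiplier rule of convex programming (see \cite[Section 2.9]{zal}). Let $V$ be a closed convex subset of a Banach space $X$, and let $s$ be a continuous convex function on $X$ with $\inf(s,V)<\alpha$. If $G\in X^*$ attains its supremum on $\{x\in V\colon s(x)\le\alpha\}$ at $y$, then there are $\mu\ge0$ and $z\in\partial s(y)$ such that $\mu(s(y)-\alpha)=0$ and $G-\mu z$ attains its supremum on $V$ at $y$.

\begin{pro}\label{pro:BP}
Let $D\subset E^{**}$ be absolutely convex and weakly compact, and let $x_0^*\in E^*$, $\alpha>s_C(x_0^*)$ and $\varepsilon>0$. Suppose that $F_C(x^*)\subset E$ whenever $s_C(x^*)=\alpha$ and $p_D(x^*-x_0^*)\le\varepsilon$. Then:
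\begin{enumerate}
\item[(i)] $s_C(x_0^*+\Gamma)\le\alpha$ for every $\Gamma\in E^\perp$ with $p_D(\Gamma)\le\varepsilon$.
\item[(ii)] $\wC\subset E+\lambda D$ for some $\lambda>0$.
\item[(iii)] Every sequence in $C$ has a weakly Cauchy subsequence.
\end{enumerate}
\end{pro}

\begin{proof}
(i) Fix $\Gamma$ and $R>\|\Gamma\|$, and put
\[ V_0:=\{y^*\in E^*\colon p_D(y^*)\le\varepsilon,\ \|y^*\|\le R\},\qquad V:=x_0^*+V_0. \]
The set $V_0$ is the polar in $E^*$ of $T:=\co(\varepsilon^{-1}D\cup R^{-1}B_{E^{**}})$, which is absolutely convex and \ws-compact. By the bipolar theorem, $T$ is the polar of $V_0$ in $E^{**}$. Since $\Gamma\le1$ on $T$, homogeneity gives $\langle\Gamma,G\rangle\le\sup(G,V_0)$ for all $G\in E^{**}$. Hence
\begin{equation}\label{eq:V}
\langle x_0^*+\Gamma,G\rangle\le\sup(G,V)\qquad(G\in E^{**}).
\end{equation}

Let $Q:=\{x^*\in V\colon s_C(x^*)\le\alpha\}$, a nonempty bounded closed convex set. Suppose that $G\in E^{**}$ attains its supremum on $Q$ at $y^*$, and take $\mu\geq 0$ and $z\in F_C(y^*)$ as in the multiplier rule. If $\mu>0$ then $s_C(y^*)=\alpha$, so $z\in E$ by hypothesis. Thus, whether or not $\mu=0$,
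\[ \langle x_0^*+\Gamma,\mu z\rangle=\mu\langle z,x_0^*\rangle\le\mu\alpha=\langle\mu z,y^*\rangle. \]
On the other hand, \eqref{eq:V} gives $\langle x_0^*+\Gamma,G-\mu z\rangle\le\langle G-\mu z,y^*\rangle$. Adding the two inequalities, we get
\begin{equation}\label{eq:Q}
\langle x_0^*+\Gamma,G\rangle\le\sup(G,Q).
\end{equation}
Both sides of \eqref{eq:Q} are norm continuous in $G$. By the Bishop-Phelps theorem, \eqref{eq:Q} holds for every $G\in E^{**}$. For $G\in\wC$ its right-hand side is at most $\alpha$, and (i) follows.

(ii) Put $\lambda:=(\alpha-\inf(x_0^*,C))/\varepsilon>0$. By (i) and homogeneity,
\[ \langle\Gamma,z\rangle\le\lambda\,p_D(\Gamma)\qquad(z\in\wC,\ \Gamma\in E^\perp). \]
Let $q\colon E^{**}\to E^{**}/E$ be the quotient map. The set $\lambda q(D)$ is convex and weakly compact, so the separation theorem shows that it contains $q(\wC)$.

(iii) Otherwise, by Rosenthal's theorem \cite{ros}, $C$ contains a sequence equivalent to the unit vector basis of $\ell^1$. Let $Y$ be its closed linear span, and identify $Y^{**}$ with $Y^{\perp\perp}\subset E^{**}$. For some $\kappa>0$, the \ws-compact set $\kappa\co(\wC\cup-\wC)$ contains $B_Y$, and hence $B_{Y^{**}}$. By (ii), $q(B_{Y^{**}})\subset\kappa\lambda q(D)$. So the natural operator $Y^{**}/Y\to E^{**}/E$ is weakly compact.

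This operator is also an isomorphic embedding. Indeed, for $y\in Y^{**}$ and $x\in E$ we have $d(x,Y)=d(x,Y^{\perp\perp})\le\|x-y\|$, whence $d(y,Y)\le2\|x-y\|$. It follows that $Y^{**}/Y$ is reflexive. This is false, since that space is isomorphic to $(\ell^\infty/c_0)^*$.
\end{proof}

\begin{thm}\label{thm:level}
Let $\alpha>\inf(s_C,E^*)$ and let $U\subset E^*$ be a Right open set such that
\[ \Sigma:=\{x^*\in U\colon s_C(x^*)=\alpha\}\neq\emptyset. \]
Suppose that $F_C(x^*)\subset E$ for every $x^*\in\Sigma$. Then every sequence in $C$ has a weakly Cauchy subsequence. Moreover, $C$ is weakly compact in each of the following cases:
\begin{enumerate}
\item[(a)] $U$ is $\tau(E^*,E)$-open;
\item[(b)] $E$ is weakly sequentially complete;
\item[(c)] $0$ is an interior point of $C$.
\end{enumerate}
\end{thm}

\begin{proof}
Move a point of $\Sigma$ slightly towards a point where $s_C<\alpha$. By convexity we obtain $x_0^*\in U$ with $s_C(x_0^*)<\alpha$. Choose an absolutely convex weakly compact set $D\subset E^{**}$ and $\varepsilon>0$ with
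\begin{equation}\label{eq:nbhd}
\{x^*\in E^*\colon p_D(x^*-x_0^*)\le2\varepsilon\}\subset U.
\end{equation}
Proposition \ref{pro:BP}(iii) gives the first assertion, and then (b) follows from the Eberlein-\v{S}mulian theorem. In case (a) we can take $D\subset E$. Then $\wC\subset E$ by Proposition \ref{pro:BP}(ii), so $C$ is weakly compact.

Assume (c), and suppose that $C$ is not weakly compact. By the first assertion and the Eberlein-\v{S}mulian theorem, some sequence $(c_n)$ in $C$ is \ws-convergent to a point $z\in E^{**}\setminus E$. Fix $\Gamma\in E^\perp$ with $p_D(\Gamma)\le\varepsilon$ and $\eta:=\langle\Gamma,z\rangle>0$. Define
\[ P:=\{x^*\in E^*\colon s_C(x^*)\le\alpha\},\qquad P_0:=\{x^*\in P\colon p_D(x^*-x_0^*)<\varepsilon\}. \]
By (c), $\alpha>0$ and $P$ is bounded.

\smallskip
\noindent\textbf{Claim:} If $x^*\in P_0$, then $x^*+\Gamma$ and $x^*-\Gamma$ lie in the $\tau(E^{***},E^{**})$-closure of $P$.

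\noindent If $s_C(x^*)<\alpha$, then by \eqref{eq:nbhd} we can apply Proposition \ref{pro:BP}(i) at $x^*$ to get $s_C(x^*\pm\Gamma)\le\alpha$. Approximating along the segment from $x_0^*$ to $x^*$, we see that this inequality holds for every $x^*\in P_0$. Since $0\in C$, the polar of $\alpha^{-1}P$ in $E^{**}$ is $\wC$. By the bipolar theorem, $\{\Phi\in E^{***}\colon s_C(\Phi)\le\alpha\}$ is the $\sigma(E^{***},E^{**})$-closure of $P$. As $P$ is convex, this is also its Mackey closure, and the claim is proved.

\smallskip
The \ws-closure $H$ of $P_0$ in $E^*$ is nonempty and \ws-compact. It is the union of the \ws-closed sets
\[ H_m:=\{y^*\in H\colon |\langle c_n-c_k,y^*\rangle|\le\eta/4\text{ for all }n,k\ge m\}. \]
By Baire's theorem there are $m\in\N$ and a \ws-open set $\Omega\subset E^*$ with $\emptyset\neq\Omega\cap H\subset H_m$. Then $\Omega$ meets $P_0$, and
\begin{equation}\label{eq:baire}
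|\langle c_n-z,y^*\rangle|\le\eta/4\qquad(y^*\in\Omega\cap P_0,\ n\ge m).
\end{equation}
Fix $x^*\in\Omega\cap P_0$. The set $\Omega\cap P_0$ is relatively Right open in $P$. So there are an absolutely convex weakly compact set $D'\subset E^{**}$ and $\delta>0$ such that every $y^*\in P$ with $p_{D'}(y^*-x^*)<\delta$ belongs to $\Omega\cap P_0$.

Using the claim, we now choose, in this order:
\begin{itemize}
\item $u^*\in P$ with $p_{D'}(u^*-x^*-\Gamma)<\delta$;
\item $n\ge m$ with $|\langle c_n-z,u^*+x^*\rangle|<\eta/8$;
\item $v^*\in P$ with $p_{D'}(v^*-x^*+\Gamma)<\delta$ and $|\langle v^*-x^*+\Gamma,c_n-z\rangle|<\eta/8$.
\end{itemize}
The point $y^*:=(u^*+v^*)/2\in P$ satisfies $p_{D'}(y^*-x^*)<\delta$, so $y^*\in\Omega\cap P_0$. However, since $\langle\Gamma,c_n\rangle=0$,
\[ 2\langle c_n-z,y^*\rangle=\langle c_n-z,u^*+x^*\rangle+\langle v^*-x^*+\Gamma,c_n-z\rangle+\langle\Gamma,z\rangle>\frac{3\eta}{4}. \]
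This contradicts \eqref{eq:baire}.
\end{proof}

\section{Almost everywhere one-side James' theorem}\label{sec:proofs}

We can now prove the theorems stated in the introduction.

\begin{proof}[Proof of Theorem \ref{thm:constraints}]
As in \cite{cop}, we pass to the set $C:=\overline{B-A}^{\|\cdot\|}$. It contains translates of $B$ and of $-A$, so it suffices to prove the conclusions for $C$.

We have $L(A,B)=\{x^*\in E^*\colon s_C(x^*)<0\}$. Hence $O:=U\cap L(A,B)$ is nonempty and norm open. A functional that attains its infimum on $A$ and its supremum on $B$ attains its supremum on $C$. Therefore $N(C)\cap O\subset N(A,B)\cap U$, and Corollary \ref{cor:dichotomy} shows that $F_C(y^*)\subset E$ for every $y^*\in O$.

Fix $x^*\in O$ and put $\alpha:=s_C(x^*)<0$. Then $s_C(2x^*)<\alpha$, and the set $\{y^*\in U\colon s_C(y^*)=\alpha\}$ is nonempty and contained in $O$. Theorem \ref{thm:level} gives the first assertion and cases (a) and (b).

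In case (c), let $c_0$ be an interior point of $C$ and put
\[ C':=C-c_0,\qquad\alpha':=s_{C'}(x^*)>0,\qquad U':=\{y^*\in U\colon \alpha'+y^*(c_0)<0\}. \]
The set $U'$ is Right open and contains $x^*$. If $y^*\in U'$ and $s_{C'}(y^*)=\alpha'$, then $s_C(y^*)<0$, so $y^*\in O$ and $F_{C'}(y^*)=F_C(y^*)-c_0\subset E$. By Theorem \ref{thm:level}(c), $C'$ is weakly compact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $d(A,B)>0$, the set $L(A,B)$ is nonempty. If $A$ and $B$ are not both weakly compact, Theorem \ref{thm:constraints}(a) with $U=E^*$ shows that $N(A,B)$ is not negligible. In particular it is not Haar null. Moreover, there is $r>0$ such that $N(A,B)$ contains a translate of each compact subset of $rB_{E^*}$. As $N(A,B)$ is invariant under multiplication by positive scalars, it contains a translate of every compact set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sphere}]
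The set $O:=\{x^*\neq0\colon x^*/\|x^*\|\in U\}$ is norm open. Corollary \ref{cor:dichotomy} for $C=B_E$ gives $F_{B_E}(x^*)\subset E$ for all $x^*\in U\cap S_{E^*}$. By Theorem \ref{thm:level}(c) with $\alpha=1$, the ball $B_E$ is weakly compact.
\end{proof}

The next result is the converse of Theorem \ref{thm:main}. Taking for $A$ any singleton outside the set $B$ below, we get a pair for which no translate of $K$ lies in $N(A,B)$.

\begin{pro}\label{pro:optimal}
Let $E$ be nonreflexive and let $K\subset E^*$ be bounded and not relatively compact. There is a bounded closed convex set $B\subset E$, not weakly compact, such that each translate of $K$ contains a functional that attains its supremum on $B$.
\end{pro}

\begin{proof}
Let $R:=\sup\{\|k\|\colon k\in K\}$. Since $K$ is bounded but not totally bounded, there are $\delta>0$ and a sequence $(k_n)$ in $K$ with $d(k_n,\lin\{k_m\colon m<n\})>\delta$. So we can choose $x_n\in B_E$ with $k_n(x_n)>\delta$ and $k_m(x_n)=0$ for $m<n$.

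Take a sequence $(u_n)$ in $B_E$ which is not relatively weakly compact. The sequence $(x_n+\eta u_n)$ is relatively weakly compact for at most one value of $\eta$. Fix $0<\eta<\delta/(4R)$ for which it is not. Put $b_n:=x_n+\eta u_n$, and let $B$ be the closed convex hull of $\{b_n\colon n\in\N\}$.

Given $g\in E^*$, let $l:=\limsup_mg(b_m)$ and choose $n$ with $g(b_n)>l-\delta/2$. Then $f:=g+k_n$ satisfies
\[ f(b_n)>l+\delta/2-\eta R>l+\eta R\ge\limsup_mf(b_m). \]
Hence $\sup_m f(b_m)$, which equals $\sup(f,B)$, is attained.
\end{proof}

The space $\LL^1(\Omega,\mathcal F,\PP)$ is weakly sequentially complete, and its relatively weakly compact sets are the bounded uniformly integrable ones. Thus Theorem \ref{thm:constraints}(b) with $B=\{0\}$ gives the following answer to Delbaen's question \cite[Question 1]{cop}, in which the constraints may be given by finitely additive measures.

\begin{cor}
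Let $A\subset\LL^1(\Omega,\mathcal F,\PP)$ be nonempty, bounded, closed and convex, and put $m(Y):=\inf\{\E[X\cdot Y]\colon X\in A\}$ for $Y\in\LL^\infty$. Fix $Y_0\in\LL^\infty$ with $m(Y_0)>0$, and $\mu_1,\dots,\mu_n\in(\LL^\infty)^*$. Suppose that the infimum $m(Y)$ is attained for almost every $Y$ such that
\[ m(Y)>0\qquad\text{and}\qquad\max_{i\le n}|\langle\mu_i,Y-Y_0\rangle|<1. \]
Then $A$ is uniformly integrable.
\end{cor}

Finally, we record what the results say about the norm. The last assertion below strengthens the theorem of Fonf and Lindenstrauss quoted in the introduction.

\begin{cor}
Let $E$ be nonreflexive and let $N$ be the set of functionals that do not attain their norm. Then $N\cap S_{E^*}$ is Right dense, and hence weakly dense, in $S_{E^*}$. The set $N$ contains a translate of every compact subset of $E^*$. In particular, $E^*=N-N$.
\end{cor}

\begin{proof}
The density follows from Theorem \ref{thm:sphere}. For the second assertion apply Theorem \ref{thm:translate} with $C=B_E$, any $z\in B_{E^{**}}\setminus E$ and $t$ large. For the last one take $K=\{0,x^*\}$.
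\end{proof}

\section{Final remarks and questions}\label{sec:final}

\begin{enumerate}
\item Haar null sets cannot be replaced by meagre sets in Theorem \ref{thm:main}. Let $B=B_{\ell^1}$ and let $A$ be a singleton outside $B$. Then $N(A,B)$ is contained in $\{y\in\ell^\infty\colon\limsup_n|y_n|=\|y\|\}$, which is closed and nowhere dense.

\item The validity of Theorem \ref{thm:constraints}(b) characterizes weak sequential completeness. Suppose that a sequence $(x_n)$ in $E$ is \ws-convergent to $z\in E^{**}\setminus E$. Let $B$ be the closed convex hull of $\{0\}\cup\{x_n\colon n\in\N\}$, which is not weakly compact, and let $U:=\{x^*\colon\langle z,x^*\rangle<0\}$. Each $x^*\in U$ is negative at all but finitely many $x_n$, so it attains its supremum on $B$. Pick $x_0^*\in U$ and $a\in E$ with $x_0^*(a)>\sup(x_0^*,B)$, and put $A=\{a\}$. Then $U$ meets $L(A,B)$, while $N(A,B)\cap U=\emptyset$.

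\item The norm topology cannot replace the Right topology in Theorems \ref{thm:constraints} and \ref{thm:sphere}, as a well-known example shows. In $E=\R\oplus_1\ell^1$, every element of the norm open set $U=\{(t,y)\in\R\times\ell^\infty\colon\|y\|<t\}$ attains its norm at $e=(1,0)$. For Theorem \ref{thm:constraints}, take $B=B_E$ and $A=\{2e\}$.

\item Attainment on only one of the two sets does not force either of them to be weakly compact. In the same space, let
\[ B=\co(\{e\}\cup B_{\ell^1}),\qquad A=3e-\co(\{e\}\cup\tfrac12B_{\ell^1}). \]
A functional $(t,y)$ belongs to $L(A,B)$ exactly when
\[ \max\{t,\|y\|\}+\max\{t,\|y\|/2\}<3t. \]
This holds for $(1,0)$, so $d(A,B)>0$. It also implies $\|y\|<2t$, so every element of $L(A,B)$ attains its infimum on $A$ at $2e$.

\item Suppose that $E$ is not weakly sequentially complete. Theorem \ref{thm:level}(c) and the example in (2) show that attainment on a weakly open piece of a level set forces weak compactness for some sets $C$ and not for others. Proposition \ref{pro:BP} shows that a counterexample must satisfy $\wC\subset E+F$ for some finite-dimensional subspace $F\subset E^{**}$. We do not have an intrinsic description of all the counterexamples.
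\end{enumerate}

\end{document}
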